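\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{eucal}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{remark}{Remark}

\def\bbC{\mathbb C}
\def\bbT{\mathbb T}
\def\bbZ{\mathbb Z}
\def\sA{{\mathcal A}}
\def\sB{{\mathcal B}}
\def\sC{{\mathcal C}}
\def\sD{{\mathcal D}}
\def\sN{{\mathcal N}}
\def\sP{{\mathcal P}}
\def\sS{{\mathcal S}}
\def\bM{{\mathbf M}}
\def\FR{\mathrm{R}}
\def\cstar{{$\mathrm{C}^*$}}
\newcommand{\fe}{\varphi}
\newcommand{\sfe}{\sS(\fe)}
\newcommand{\ov}{\overline}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Rigidity for Algebraic Isomorphisms]
{Rigidity and Its Failure for Algebraic\\ Isomorphisms of Limit Algebras}
\author{Claude}
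\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that algebraically isomorphic triangular AF algebras are
isometrically isomorphic. Thus the spectrum is a complete algebraic
invariant for these algebras, which solves a problem of Power.
More generally, an algebraic isomorphism between triangular subalgebras
of \cstar-diagonals is continuous and induces a topological isomorphism
of their twisted spectra. Continuity holds for every closed subalgebra of
a \cstar-algebra that contains a masa. Rigidity, on the other hand, fails
without triangularity: we construct two isomorphic limit algebras whose
\cstar-envelopes are different UHF algebras. This disproves two
conjectures of Power.
\end{abstract}

\maketitle

This paper asks how much of the structure of a limit algebra is
determined by its multiplication. Donsig, Hudson and Katsoulis proved
that the norm topology is: every algebraic isomorphism of limit algebras
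is continuous \cite[Theorem~1.4]{DHK}. They applied this to three
questions of Power.
\begin{itemize}
\item[(1)] Is the spectrum of a triangular limit algebra an invariant for
algebraic isomorphism \cite[Problem~7.8]{Power92}?
\item[(2)] Are algebraically isomorphic limit algebras isometrically
isomorphic \cite[p.~95]{Pow92c}?
\item[(3)] Do algebraically isomorphic limit algebras have isomorphic
\cstar-envelopes \cite[Notes to Chapter~8]{Power92}?
\end{itemize}
Power conjectured positive answers to (2) and (3). In \cite{DHK},
questions (1) and (2) are answered positively for strongly maximal
triangular algebras generated by their order preserving normalizers, and
(3) for limits of finite dimensional nest algebras.

Donsig, Pitts and Power \cite{DPP} later published a positive answer to
(1), and so to (2) for triangular algebras. Their proof had a gap, and
the erratum \cite{DPPerr} retains the result only for algebras generated
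by their order preserving normalizers. The closest work since then is
that of Donsig and Pitts \cite{DP}. They showed that a bounded
isomorphism between triangular subalgebras of \cstar-diagonals induces an
algebraic isomorphism of coordinate systems, and they settled (3) for
triangular limit algebras. They obtained continuity of the induced map
only in special cases, such as algebras generated by their
algebra-preserving normalizers, and left (1) open.

We answer all three questions. We begin by extending automatic continuity
to any closed subalgebra of a \cstar-algebra that contains a masa
(Theorem~\ref{thm:continuous}). Our main result is that an algebraic
isomorphism between arbitrary triangular subalgebras of \cstar-diagonals
induces a topological isomorphism of their spectra and of the twists over
them (Theorem~\ref{thm:spectrum}). The new ingredient is a formula that
recovers the spectrum from Schur complements, with an error that is
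uniform over all points. It follows that (1) has a positive answer, as
does (2) for all triangular limit algebras (Corollary~\ref{cor:taf}).
Finally, we show that for general limit algebras the answer to both (2)
and (3) is negative (Theorem~\ref{thm:counter}).

\medskip
\noindent\textbf{Preliminaries.}
We follow the terminology of \cite{DHK,Power92}. Let
$\sC=\ov{\bigcup_k C_k}$, where $(C_k)$ is an increasing sequence of
finite dimensional \cstar-algebras. Suppose that matrix units are chosen
so that each matrix unit of $C_k$ is a sum of matrix units of $C_{k+1}$.
The closed span $\sD$ of the diagonal matrix units is a {\it canonical
masa}. A closed algebra $\sA$ with $\sD\subseteq\sA\subseteq\sC$ is a
{\it limit algebra}, and it is {\it triangular AF} (TAF) when
$\sA\cap\sA^*=\sD$. Every limit algebra is the closed span of the matrix
units it contains.

We use \cstar-diagonals in their groupoid form \cite{Kum,Ren}. Let $G$ be
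a principal, locally compact, Hausdorff, \'etale groupoid with unit space
$X$. We regard $G$ as an equivalence relation on $X$, with a topology
finer than the product topology. The diagonal $\Delta$ is clopen in $G$,
and $G$ has a base of {\it open bisections}, which are graphs of
homeomorphisms between open subsets of $X$. Products and inverses of
compact subsets of $G$ are compact. If $K\subseteq G$ is compact, then
each set
$$K_y=\{z : (z,y)\in K\}$$
is finite, and {\it the topology of $K$ is the one inherited from
$X\times X$}, since the inclusion is a continuous injection of a compact
space into a Hausdorff space.

A {\it twist} is a Fell line bundle $L$ over $G$. We call the pair
$\sC=C^*_r(G;L)$, $\sD=C_0(X)$ a {\it \cstar-diagonal}. Here $\sD$ is a
masa which contains an approximate identity for $\sC$. The elements of
$\sC$ are continuous sections of $L$, the compactly supported sections
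$C_c(G;L)$ are dense, and restriction to $\Delta$ is a conditional
expectation $E\colon\sC\to\sD$. We do not assume that $\sC$ is unital,
separable or nuclear.

Choose unit vectors $u(x,y)\in L_{(x,y)}$, with no requirement of
continuity, so that $u(x,y)u(y,z)=u(x,z)$. This can be done by fixing a
base point in each equivalence class. If $L$ is trivial, take $u=1$.
For $a\in\sC$, write $a(x,y)=a_{xy}u(x,y)$, and put $a_{xy}=0$ when
$(x,y)\notin G$. The matrices $(a_{xy})$ give a faithful representation
of $\sC$ on $\ell^2(X)$, the sum of one regular representation for each
class. We identify $\sC$ with its image. The standard basis is
$(e_x)$, and $P_I$ is the projection onto $\ell^2(I)$. An element is
{\it elementary} if it has compact support inside an open bisection. Such
an element $v$ has at most one nonzero entry in each row and column, so
$\|v\|=\sup|v_{xy}|$ and $v\sD v^*\subseteq\sD$.

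A closed subalgebra $\sA\subseteq\sC$ is {\it triangular} if
$\sA\cap\sA^*=\sD$. Its {\it spectrum} is the open set
$$\FR(\sA)=\{(x,y)\in G : a_{xy}\ne0\text{ for some }a\in\sA\},$$
with the topology of $G$. We call $\sA$ {\it regular} if it is the
closure of $C_c(\FR(\sA);L)$. An AF algebra with a canonical masa is a
\cstar-diagonal with trivial twist, in which the matrix units are
characteristic functions of compact open bisections. Hence TAF algebras
are regular, and for them $\FR(\sA)$ is Power's spectrum, or fundamental
relation \cite{Power92}.

\section{Automatic Continuity for Algebras Containing a Masa}

Let $\fe\colon\sA\to\sB$ be a surjective homomorphism of Banach algebras.
Its {\it separating space} $\sfe$ consists of all limits $\lim\fe(a_n)$
with $a_n\to0$. This is a closed ideal of $\sB$, and it vanishes exactly
when $\fe$ is continuous. We use Sinclair's stability lemma \cite{Sin} in
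the form given in \cite[Lemma~1.1]{DHK}.

\begin{lma}[Sinclair]\label{lma:sinclair}
For every sequence $(b_n)$ in $\sB$ and all sufficiently large $n$,
$$\ov{b_1\cdots b_n\sfe}=\ov{b_1\cdots b_{n+1}\sfe}
\quad\text{and}\quad
\ov{\sfe b_n\cdots b_1}=\ov{\sfe b_{n+1}\cdots b_1}.$$
\end{lma}

The plan of the proof is that of \cite{DHK}. The next lemma takes the
place of the matrix units and inductivity used there.

\begin{lma}\label{lma:eigen}
Let $\sD$ be a masa in a \cstar-algebra $\sC$, and let
$\chi,\chi'\colon\sD\to\bbC$ be $*$-homomorphisms, possibly zero. If
$$V=\{s\in\sC : ds=\chi(d)s\text{ and }sd=\chi'(d)s\text{ for all }d\in\sD\}$$
is nonzero, then $V$ is one dimensional, and $V=p\sC q$ for some
projections $p,q\in\sD$.
\end{lma}

\begin{proof}
Take $s\in V$ of norm one and put $q=s^*s$. Then $qd=\chi'(d)q$ for
$d\in\sD$, and taking adjoints gives $dq=\chi'(d)q$. By maximality,
$q\in\sD$. As $q^2=\chi'(q)q$ and $\|q\|=1$, we see that $q$ is a
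projection and $\chi'(q)=1$. Every element of $q\sC q$ commutes with
$\sD$, so $q\sC q=q\sD q=\bbC q$. Likewise $p=ss^*$ is a projection in
$\sD$ with $\chi(p)=1$. Hence
$V\subseteq p\sC q=s(s^*\sC q)\subseteq s(q\sC q)=\bbC s$.
\end{proof}

\begin{thm}\label{thm:continuous}
Let $\sB$ be a closed subalgebra of a \cstar-algebra $\sC$ which contains
a masa $\sD$ of $\sC$. Let $\fe$ be a homomorphism from a Banach algebra
$\sA$ onto $\sB$. Then $\sfe$ is finite dimensional. If $\fe$ is
injective, or if $\sB$ has no nonzero finite dimensional ideal, then
$\fe$ is continuous.
\end{thm}

\begin{proof}
Write $\sD=C_0(X)$. The closed ideal $\{d\in\sD : d\sfe=0\}$ consists of
the functions that vanish on some closed set $Z$. Suppose $Z$ is
infinite. Then there are infinitely many disjoint open sets meeting $Z$,
and so there are pairwise orthogonal positive contractions $f_k\in\sD$,
none of which vanishes identically on $Z$. Put
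$b_n=\sum_{k\ge n}2^{-k}f_k$. For every $n$,
$$f_nb_1\cdots b_{n+1}=0,\qquad
f_nb_1\cdots b_n\sfe=f_n^{\,n+1}\sfe\ne0.$$
This contradicts Lemma~\ref{lma:sinclair}, so $Z$ is finite.

The same argument applies on the right. Thus the left and right actions
of $\sD$ on $\sfe$, which commute, both factor through finite dimensional
quotients of $\sD$. So $\sfe$ is a finite direct sum of joint
eigenspaces. By Lemma~\ref{lma:eigen}, each nonzero summand is a one
dimensional space $p\sC q$. Hence $\sfe$ is a finite dimensional ideal.

Now let $\fe$ be injective, and suppose that $p\sC q=\bbC s$ is a nonzero
summand. Choose $a_n\to0$ with $\fe(a_n)\to s$. The elements
$a_n'=\fe^{-1}(p)a_n\fe^{-1}(q)$ tend to zero in the one dimensional
space $\fe^{-1}(\bbC s)$, so $\fe(a_n')\to0$. But
$\fe(a_n')\to psq=s$. This contradiction shows that $\sfe=0$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:continuous} contains Theorem~1.4 and Corollary~1.5 of
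\cite{DHK}. According to the remark after Theorem~1.4 there, continuity
for triangular subalgebras of groupoid \cstar-algebras was announced in a
preprint of Qiu, with an incomplete proof.
\end{remark}

\section{Algebraic Isomorphisms between Triangular Algebras}

The first three lemmas of this section show that an isomorphism preserves
the spectrum as a set. In the unital case their content is essentially
due to Donsig and Pitts \cite{DP}, and Lemma~\ref{lma:basic} uses
standard techniques that go back to Kumjian \cite{Kum}. We include proofs
because we need these facts in a concrete form, with uniform bounds.

We write $f\downarrow x$ when $f$ runs through a net in $C_c(X)$ with
$0\le f\le1$ and $f(x)=1$, whose supports shrink to $x$. In this case
$f\to P_{\{x\}}$ strongly.

\begin{lma}\label{lma:basic}
Let $\sA$ be a triangular subalgebra of a \cstar-diagonal $(\sC,\sD)$.
\begin{itemize}
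\item[(i)] If $a\in\sC$ and $a_{xy}=0$, then $\|fag\|\to0$ as
$f\downarrow x$ and $g\downarrow y$.
\item[(ii)] $\sA$ contains $C_c(\FR(\sA);L)$, and $\FR(\sA)$ is a partial
order on $X$.
\item[(iii)] The characters of $\sA$ are the maps $a\mapsto a_{xx}$, and
this identifies the character space homeomorphically with $X$.
\end{itemize}
\end{lma}

\begin{proof}
(i) We can approximate $a$ by compactly supported sections whose $(x,y)$
entry is zero. By a partition of unity, we may then assume that $a$ is
elementary. For $\varepsilon>0$, the set where $|a|\ge\varepsilon$ is a
compact subset of $X\times X$ which misses $(x,y)$. It therefore misses a
product neighbourhood of $(x,y)$, and eventually
$\|fag\|\le\varepsilon$.

(ii) Let $b\in C_c(G;L)$. As $\supp b\setminus\Delta$ is compact, each
point of $X$ has a neighbourhood $U$ such that $U\times U$ misses this
set. Choose finitely many positive $f_i\in\sD$, each supported in such a
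neighbourhood, with $\sum f_i^2\le1$ and with equality on the support of
$E(b)$. Then $\sum f_ibf_i=E(b)$. The maps $b\mapsto\sum f_ibf_i$ are
contractive, so for every $b\in\sC$ the element $E(b)$ is a norm limit of
sums of this form.

Let $a\in\sA$ with $a_{xy}\ne0$, and let $v\in\sC$ be elementary with
$v_{xy}\ne0$. Then $w=vE(v^*a)$ is a limit of sums
$\sum(vf_iv^*)af_i$, so $w\in\sA$. It is elementary, and
$w_{xy}=|v_{xy}|^2a_{xy}\ne0$. Every continuous section with compact
support in $\{w\ne0\}$ lies in $w\sD$. A partition of unity now gives
$C_c(\FR(\sA);L)\subseteq\sA$. Multiplying elementary elements shows that
$\FR(\sA)$ is transitive. Finally, sections with compact support in
$\FR(\sA)\cap\FR(\sA)^{-1}$ lie in $\sA\cap\sA^*=\sD$, so this open set
equals $\Delta$.

(iii) By antisymmetry, $(ab)_{xx}=a_{xx}b_{xx}$ for $a,b\in\sA$.
Conversely, a character $\chi$ is nonzero on $\sD$, since $\sD$ contains
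an approximate identity. So $\chi|_\sD$ is evaluation at some $x$. By
(i), $\chi(a-E(a))=\chi(f(a-E(a))f)\to0$ as $f\downarrow x$. Thus
$\chi(a)=E(a)(x)$, and this formula also identifies the topologies.
\end{proof}

From now until Corollary~\ref{cor:factor}, $\sA$ and $\sB$ are triangular
subalgebras of $C^*_r(G_\sA;L_\sA)$ and $C^*_r(G_\sB;L_\sB)$, and
$\fe\colon\sA\to\sB$ is an algebraic isomorphism. By
Theorem~\ref{thm:continuous}, $\fe$ and $\fe^{-1}$ are bounded. We
identify the two unit spaces by the induced homeomorphism of character
spaces. Both algebras then act on the same space $\ell^2(X)$ and contain
$\sD=C_0(X)$, and
\begin{equation}\label{eq:diag}
\fe(a)_{xx}=a_{xx}\qquad(a\in\sA,\ x\in X).
\end{equation}
Note that $\fe$ need not map $\sD$ into $\sD$. We write $x\preceq y$ if
$(x,y)\in\FR(\sB)$, and $x\prec y$ if also $x\ne y$.

\begin{lma}\label{lma:vectors}
For each $x\in X$ there are vectors $\xi_x$ and $\eta_x$ of norm at most
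$\|\fe\|$, with
$$\xi_x\in e_x+\ell^2(\{z:z\prec x\}),\qquad
\eta_x\in e_x+\ell^2(\{z:z\succ x\}),$$
such that
\begin{align*}
\bbC\xi_x&=\{\zeta:\fe(d)\zeta=d(x)\zeta\text{ for all }d\in\sD\},\\
\bbC\eta_x&=\{\zeta:\fe(d)^*\zeta=\ov{d(x)}\zeta\text{ for all }d\in\sD\}.
\end{align*}
\end{lma}

\begin{proof}
Let $Q$ be a weak operator cluster point of $\fe(f)$ as $f\downarrow x$.
Since $\|df-d(x)f\|\to0$, we have $\fe(d)Q=Q\fe(d)=d(x)Q$ for $d\in\sD$.
In particular, $Q^2=Q$. Put $\xi_x=Qe_x$ and $\eta_x=Q^*e_x$. These
vectors lie in the stated eigenspaces and have norm at most $\|\fe\|$.
They have the stated form because $\fe(f)\in\sB$ and $\fe(f)_{xx}=1$.

For $a\in\sA$, Lemma~\ref{lma:basic}(i) gives
$$Q\fe(a-E(a))Q=Q\fe\bigl(f(a-E(a))f\bigr)Q\longrightarrow0 .$$
With \eqref{eq:diag}, this shows that $QbQ=b_{xx}Q$ for all $b\in\sB$.
Taking $b=g\downarrow x$, we get $Q=QP_{\{x\}}Q$. Thus $Q$ has range
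$\bbC\xi_x$ and $Q^*$ has range $\bbC\eta_x$. The vectors in the first
eigenspace are fixed by $Q$, and those in the second are fixed by $Q^*$,
which completes the proof.
\end{proof}

\begin{lma}\label{lma:cocycle}
The sets $\FR(\sA)$ and $\FR(\sB)$ are equal. There is a function $c$ on
$X\times X$, vanishing off this set, such that
\begin{equation}\label{eq:c}
\ip{\fe(a)\xi_y}{\eta_x}=c(x,y)a_{xy}\qquad(a\in\sA).
\end{equation}
For $x\preceq y\preceq z$, it satisfies
$$|c(x,y)|\ge\|\fe^{-1}\|^{-1},\qquad c(x,y)c(y,z)=c(x,z).$$
If $v\in\sA$ is elementary and $v_{xy}\ne0$, then
\begin{equation}\label{eq:move}
\fe(v)\xi_y=c(x,y)v_{xy}\,\xi_x,\qquad \fe(v)^*\eta_x\in\bbC\eta_y .
\end{equation}
\end{lma}

\begin{proof}
The bounded functional $\psi(a)=\ip{\fe(a)\xi_y}{\eta_x}$ satisfies
$\psi(fag)=f(x)\psi(a)g(y)$ for $f,g\in\sD$. By
Lemma~\ref{lma:basic}(i), $\psi(a)=0$ whenever $a_{xy}=0$. This gives
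\eqref{eq:c}, where we put $c=0$ off $\FR(\sA)$.

If $(x,y)\in\FR(\sB)$, choose an elementary $w\in\sB$ with
$w_{xy}=\|w\|=1$. As $g\downarrow y$, we have $wg\xi_y\to we_y=e_x$, and
so $\psi(\fe^{-1}(wg))\to1$. Hence $|c(x,y)|\,\|\fe^{-1}\|\ge1$. In
particular, $\FR(\sB)\subseteq\FR(\sA)$. The same argument for $\fe^{-1}$
gives equality.

Let $v\in\sA$ be elementary with $v_{xy}\ne0$, and let $d\in\sD$. The
support of $v$ lies in the graph of a partial homeomorphism taking $y$ to
$x$. So $\|dvg-d(x)vg\|\to0$ as $g\downarrow y$, and
$$\bigl(\fe(d)-d(x)\bigr)\fe(v)\xi_y
=\fe\bigl(dvg-d(x)vg\bigr)\xi_y\longrightarrow0 .$$
By Lemma~\ref{lma:vectors}, $\fe(v)\xi_y$ is a multiple of $\xi_x$. Since
$\ip{\xi_x}{\eta_x}=1$, the multiple is given by \eqref{eq:c}. In the
same way, $\|fvd-d(y)fv\|\to0$ as $f\downarrow x$, and this gives
$\fe(v)^*\eta_x\in\bbC\eta_y$. Applying \eqref{eq:move} to a product of
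two elementary elements shows that $c$ is multiplicative.
\end{proof}

Write $\FR$ for the common set. The difficulty is to compare its two
topologies. We want to show that a compact subset of $\{v\ne0\}$ lies in
a compact subset of $G_\sB$. This would be easy if the entries
$\fe(v)_{xy}$ were bounded away from zero there. However, $v$ may also be
nonzero at pairs $(x',y')$ with $x\prec x'\preceq y'\prec y$, and these
can cause cancellation in $\fe(v)_{xy}$. We remove their effect by
passing to a Schur complement. The block that has to be inverted need not
have closed range, so we use a polynomial substitute for its inverse.

For operators $a,p,q$ and $n\ge1$, define
$$F_n(a;p,q)=a-a\Bigl(\,\sum_{k=0}^{n-1}b^*(1-bb^*)^k\Bigr)a,
\qquad\text{where }b=paq .$$

\begin{lma}\label{lma:schur}
Let $a$ be a contraction and $p,q$ projections on a Hilbert space.
Suppose that the vectors $e,e',\xi,\eta$ satisfy
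$$q\xi=\xi,\qquad p\eta=\eta,\qquad pa(e+\xi)=0,\qquad qa^*(e'+\eta)=0 .$$
Then
$$\bigl|\ip{a(e+\xi)}{e'+\eta}-\ip{F_n(a;p,q)e}{e'}\bigr|
\le n^{-1/2}\|\xi\|\,\|\eta\| .$$
\end{lma}

\begin{proof}
With $b=paq$, the hypotheses give $pae=-b\xi$ and $qa^*e'=-b^*\eta$.
Also $a(e+\xi)$ is orthogonal to $\eta$. Hence
$$\ip{a(e+\xi)}{e'+\eta}=\ip{ae}{e'}+\ip{\xi}{qa^*e'}
=\ip{ae}{e'}-\ip{b\xi}{\eta}.$$
Let $r=\sum_{k<n}b^*(1-bb^*)^k$. Then $r=qrp$ and $br=1-(1-bb^*)^n$, so
$$\ip{arae}{e'}=\ip{rpae}{qa^*e'}=\ip{brb\xi}{\eta}
=\ip{b\xi}{\eta}-\ip{(1-bb^*)^nb\xi}{\eta}.$$
The quantity to be estimated is therefore
$|\ip{(1-bb^*)^nb\xi}{\eta}|$. Finally,
\[\|(1-bb^*)^nb\|^2\le\max_{0\le\lambda\le1}\lambda(1-\lambda)^{2n}\le1/n .
\qedhere\]
\end{proof}

Call a pair $(I,J)$ of subsets of $X$ {\it admissible at} $(x,y)$ if
$$\{z:z\succ x\}\subseteq I\subseteq X\setminus\{z:z\preceq x\},\qquad
\{z:z\prec y\}\subseteq J\subseteq X\setminus\{z:z\succeq y\}.$$
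Such pairs exist, by antisymmetry. The point of the next lemma is that
$n$, $t$ and $K$ do not depend on $x$, $y$, $I$ or $J$. Uniform
approximation by operators with controlled support plays a similar role
in the rigidity theory of Roe algebras \cite{SW}.

\begin{lma}\label{lma:uniform}
Let $v\in\sA$ be elementary with $\|\fe(v)\|\le1$, and let
$\varepsilon>0$. There are $n\ge1$, $t\in C_c(G_\sB;L_\sB)$ and a compact
set $K\subseteq G_\sB$ with the following properties.
\begin{itemize}
\item[(i)] If $v_{xy}\ne0$ and $(I,J)$ is admissible at $(x,y)$, then
$$|c(x,y)v_{xy}-F_n(t;P_I,P_J)_{xy}|<\varepsilon .$$
\item[(ii)] If $p,q$ are diagonal operators on $\ell^2(X)$, then
$F_n(t;p,q)_{xy}=0$ unless $(x,y)\in K$. Moreover, this entry depends
only on the values of $p$ and $q$ on $K_y$.
\end{itemize}
\end{lma}

\begin{proof}
Let $(x,y)$ and $(I,J)$ be as in (i). Apply Lemma~\ref{lma:schur} with
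$a=\fe(v)$, $p=P_I$, $q=P_J$ and
$$e=e_y,\qquad e'=e_x,\qquad \xi=\xi_y-e_y,\qquad \eta=\eta_x-e_x .$$
By Lemma~\ref{lma:vectors}, $\xi\in\ell^2(J)$ and $\eta\in\ell^2(I)$, and
both have norm at most $\|\fe\|$. By \eqref{eq:move}, $a\xi_y$ is
supported in $\{z:z\preceq x\}$, which misses $I$, and $a^*\eta_x$ is
supported in $\{z:z\succeq y\}$, which misses $J$. So the hypotheses
hold, and \eqref{eq:c} gives
$$|c(x,y)v_{xy}-F_n(a;P_I,P_J)_{xy}|\le n^{-1/2}\|\fe\|^2 .$$
Fix $n$ so that the right side is less than $\varepsilon/2$. Now $F_n$ is
a fixed noncommutative polynomial in its arguments and their adjoints.
Hence, if $t\in C_c(G_\sB;L_\sB)$ is close enough to $a$, then
$\|F_n(a;p,q)-F_n(t;p,q)\|<\varepsilon/2$ for all projections $p,q$. This
proves (i).

Put $W=\supp t\cup(\supp t)^{-1}$ and
$K=W\cup W^2\cup\dots\cup W^{2n+1}$, with products taken in $G_\sB$. Each
monomial of $F_n(t;p,q)$ begins and ends with $t$ and has at most $2n+1$
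factors $t$ or $t^*$. Its other factors are diagonal. Its $(x,y)$ entry
is thus a sum over paths from $y$ to $x$ with between $1$ and $2n+1$
steps in $W$, and the diagonal factors are evaluated at points of $K_y$.
This proves (ii).
\end{proof}

We come to the main theorem.

\begin{thm}\label{thm:spectrum}
Let $\fe\colon\sA\to\sB$ be an algebraic isomorphism between triangular
subalgebras of \cstar-diagonals. Then the induced homeomorphism of
character spaces gives an isomorphism of $\FR(\sA)$ onto $\FR(\sB)$ as
topological binary relations. Moreover, the map
$$\Phi\bigl(\lambda u_\sA(x,y)\bigr)=\lambda\,c(x,y)\,u_\sB(x,y)$$
is a multiplicative isomorphism of topological line bundles from
$L_\sA|_{\FR}$ onto $L_\sB|_{\FR}$, and $\Phi/|c|$ is an isometric one.
\end{thm}

\begin{proof}
Fix $\gamma_0=(x_0,y_0)\in\FR$. Choose an elementary $v\in\sA$ with
$\|\fe(v)\|\le1$ and $v(\gamma_0)\ne0$, and put $\delta=|v(\gamma_0)|/2$.
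The set $N=\{\gamma:|v(\gamma)|\ge\delta\}$ is a compact neighbourhood of
$\gamma_0$ in $\FR(\sA)$. By Lemma~\ref{lma:cocycle},
$|c(x,y)v_{xy}|\ge\delta/\|\fe^{-1}\|$ on $N$. Apply
Lemma~\ref{lma:uniform} with $\varepsilon=\delta/\|\fe^{-1}\|$. If
$(x,y)\in N$ and $(I,J)$ is admissible at $(x,y)$, then
$F_n(t;P_I,P_J)_{xy}\ne0$, and so $(x,y)\in K$. Thus $N\subseteq K$.

Since $N$ is compact in $G_\sA$ and $K$ is compact in $G_\sB$, both carry
the topology of $X\times X$. Hence the identity map
$\FR(\sA)\to\FR(\sB)$ is continuous at $\gamma_0$. As $\gamma_0$ was
arbitrary and the same argument applies to $\fe^{-1}$, the two topologies
on $\FR$ agree.

The map $\Phi$ is multiplicative and is a linear bijection on each fibre,
by Lemma~\ref{lma:cocycle}. We show that the section
$\sigma=\Phi\circ v$ is continuous at $\gamma_0$. This applies at every
point of $\{v\ne0\}$, so $\Phi$ takes a continuous local frame to a
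continuous local frame. It follows that $\Phi$ is a homeomorphism and
that $|c|$ is continuous, which is all that remains to be proved.

Let $\varepsilon>0$ be arbitrary, take $n,t,K$ from
Lemma~\ref{lma:uniform}, and let $Z$ be the finite set $K_{y_0}$. For
each $z\in Z$, choose an open bisection of $G_\sB$ containing $(z,y_0)$,
and write its points as $(h_z(y),y)$. Choose $f_z\in\sD$ equal to $1$
near $z$ and to $0$ near the other points of $Z$. For $S\subseteq Z$, put
$f_S=\sum_{z\in S}f_z$. For all $\gamma=(x,y)$ sufficiently near
$\gamma_0$ in $\FR$, we have $v(\gamma)\ne0$ and:
\begin{itemize}
\item[(a)] $K_y\subseteq\{h_z(y):z\in Z\}$;
\item[(b)] $f_S(h_z(y))=f_S(z)$ for all $z\in Z$ and $S\subseteq Z$;
\item[(c)] if one of the relations $\prec$, $=$, $\succ$ holds between
$z\in Z$ and $x_0$, then it holds between $h_z(y)$ and $x$; if it holds
between $z$ and $y_0$, then it holds between $h_z(y)$ and $y$.
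\end{itemize}
Indeed, the part of $K$ outside the chosen bisections is compact and has
no point with second coordinate $y_0$, which gives (a). Continuity of
$h_z$ gives (b). For (c), the maps $\gamma\mapsto(h_z(y),y)$ and
$\gamma\mapsto(h_z(y),x)=(h_z(y),y)\gamma^{-1}$ are continuous into
$G_\sB$, and the sets $\FR\setminus\Delta$, $\Delta$ and
$\FR^{-1}\setminus\Delta$ are open.

Fix such a $\gamma$, and define
\begin{align*}
I&=\{z:z\succ x\},& S&=\{z\in Z:h_z(y)\in I\},& I_0&=\{z:z\succ x_0\}\cup S,\\
J&=\{z:z\prec y\},& T&=\{z\in Z:h_z(y)\in J\},& J_0&=\{z:z\prec y_0\}\cup T.
\end{align*}
The pair $(I,J)$ is admissible at $\gamma$. By (c), $(I_0,J_0)$ is
admissible at $\gamma_0$, with $I_0\cap Z=S$ and $J_0\cap Z=T$. So the
diagonal operators $f_S,f_T$ agree with $P_{I_0},P_{J_0}$ on $K_{y_0}$.
By (a) and (b), they agree with $P_I,P_J$ on $K_y$. The element
$b_{S,T}=F_n(t;f_S,f_T)$ belongs to $C^*_r(G_\sB;L_\sB)$, so it is a
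continuous section, and Lemma~\ref{lma:uniform} gives both
$$|\sigma(\gamma)-b_{S,T}(\gamma)|<\varepsilon
\quad\text{and}\quad
|\sigma(\gamma_0)-b_{S,T}(\gamma_0)|<\varepsilon .$$
The sets $S,T\subseteq Z$ depend on $\gamma$, but there are only finitely
many choices. Therefore, in an isometric trivialization of $L_\sB$ near
$\gamma_0$,
$$\limsup_{\gamma\to\gamma_0}|\sigma(\gamma)-\sigma(\gamma_0)|\le2\varepsilon .$$
Hence $\sigma$ is continuous at $\gamma_0$.
\end{proof}

For regular algebras, it follows that every isomorphism is similar to one
that preserves the diagonal. A related factorization, obtained by passing
to weak closures, appears in \cite{DP}.

\begin{cor}\label{cor:factor}
If $\sA$ and $\sB$ are regular, then $\fe_0(a)=\Phi\circ a$ defines a
bounded isomorphism of $\sA$ onto $\sB$ which fixes $\sD$. There is an
invertible operator $S$ on $\ell^2(X)$ with $\fe(a)=S\fe_0(a)S^{-1}$ for
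all $a\in\sA$.
\end{cor}

\begin{proof}
Extend $\fe|_\sD$ unitally to $\sD+\bbC1$. Using an invariant mean on the
abelian unitary group of this algebra, average $\fe(w)w^{-1}$ and
$w\fe(w)^{-1}$ over all unitaries $w$. We obtain bounded operators $S$
and $T$ with $\fe(d)S=Sd$ and $T\fe(d)=dT$ for $d\in\sD$. Their diagonal
entries equal $1$, by \eqref{eq:diag}. Lemma~\ref{lma:vectors} then gives
$Se_y=\xi_y$ and $T^*e_x=\eta_x$. The operator $TS$ commutes with $\sD$
and has diagonal entries $\ip{\xi_x}{\eta_x}=1$, so $TS=1$.

The range of $S$ is thus the closed span of the $\xi_y$. It is invariant
under $\fe(v)$ for every elementary $v\in\sA$. Indeed, if $ve_y\ne0$ we
use \eqref{eq:move}. If $ve_y=0$, then $\|vg\|\to0$ as $g\downarrow y$,
and so $\fe(v)\xi_y=0$. By regularity, the range is invariant under
$\sB$, and hence under each $P_{\{y\}}$. So it contains every $e_y$, and
$T=S^{-1}$.

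By \eqref{eq:c}, $S^{-1}\fe(a)S$ has entries $c(x,y)a_{xy}$, so it equals
$\fe_0(a)$. Thus $\fe_0$ is a homomorphism which is bounded above and
below, and it fixes $\sD$ since $c(x,x)=1$. By
Theorem~\ref{thm:spectrum}, it maps $C_c(\FR;L_\sA)$ onto
$C_c(\FR;L_\sB)$, and hence $\sA$ onto $\sB$.
\end{proof}

\begin{thm}\label{thm:rigid}
Let $\sA$ and $\sB$ be algebraically isomorphic regular triangular
subalgebras of \cstar-diagonals. Suppose that both twists are trivial, or
that $\FR(\sA)\cup\FR(\sA)^{-1}=G_\sA$. Then there is a $*$-isomorphism
of $C^*(\sA)$ onto $C^*(\sB)$ which carries $\sA$ onto $\sB$.
\end{thm}

\begin{proof}
Identify the unit spaces as above. If both twists are trivial, then by
Theorem~\ref{thm:spectrum} the algebras $\sA$ and $\sB$ are closures of
the same set $C_c(\FR)$ of matrices on $\ell^2(X)$. So they coincide.

In the second case, $\FR$ orders each class of $G_\sA$ linearly. The
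function $\omega=c/|c|$ then extends to a multiplicative function on
$G_\sA$ by $\omega(y,x)=\ov{\omega(x,y)}$. Fixing a base point in each
class, we can write $\omega(x,y)=w(x)\ov{w(y)}$ with
$w\colon X\to\bbT$. Conjugation by the diagonal unitary $w$ acts on
sections as $\Phi/|c|$. By Theorem~\ref{thm:spectrum}, it carries
$C_c(\FR;L_\sA)$ onto $C_c(\FR;L_\sB)$, and so $w\sA w^*=\sB$.
\end{proof}

In particular, the hypotheses of strong maximality and order preservation
can both be removed from \cite[Theorem~2.3 and Corollary~2.4]{DHK}. This
answers question (1) and proves the statement that \cite{DPPerr} left
open.

\begin{cor}\label{cor:taf}
For TAF algebras $\sA$ and $\sB$, the following are equivalent.
\begin{itemize}
\item[(i)] $\sA$ and $\sB$ are isomorphic as complex algebras.
\item[(ii)] $\FR(\sA)$ and $\FR(\sB)$ are isomorphic as topological
binary relations.
\item[(iii)] Some $*$-isomorphism of $C^*(\sA)$ onto $C^*(\sB)$ carries
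$\sA$ onto $\sB$.
\item[(iv)] $\sA$ and $\sB$ are isometrically isomorphic.
\end{itemize}
\end{cor}

\begin{proof}
Theorem~\ref{thm:spectrum} shows that (i) implies (ii). The first
paragraph of the last proof shows that (ii) implies (iii). Clearly (iii)
implies (iv), and (iv) implies (i).
\end{proof}

\section{Isomorphic Algebras with Different Envelopes}

We now show that Corollary~\ref{cor:taf} fails without triangularity, and
that Theorem~\ref{thm:rigid} fails for general twists. To rule out
isometric isomorphisms, we use a result of Pitts.

\begin{thm}[{\cite[Theorem~2.16]{Pitts}}]\label{thm:pitts}
For $i=1,2$, let $(\sC_i,\sD_i)$ be a unital \cstar-diagonal, and let
$\sA_i$ be a closed algebra with $\sD_i\subseteq\sA_i\subseteq\sC_i$.
Every isometric isomorphism of $\sA_1$ onto $\sA_2$ extends to a
$*$-isomorphism of $C^*(\sA_1)$ onto $C^*(\sA_2)$.
\end{thm}

The construction starts from a familiar fact of index theory. If
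$\sP\subseteq\sN$ has finite index, then the \cstar-norm of $\sN$ is
equivalent to its norm as a Hilbert $\sP$-module. We choose an inclusion
of index two for which each of these norms produces a limit algebra.

Call a sequence of pairs $(\sigma_k,\tau_k)$ of selfadjoint unitaries a
{\it Pauli system} if $\sigma_k\tau_k=-\tau_k\sigma_k$ and members of
different pairs commute. The pairs generate commuting copies of $\bM_2$.
So the system generates the UHF algebra $\bM_{2^\infty}$, and each of the
sequences $(\sigma_k)$ and $(\tau_k)$ generates a canonical masa in it.

Let $\sP$ be generated by a Pauli system $(\sigma_k,\tau_k)_{k\ge1}$. Let
$\alpha$ be the automorphism of order two with
$\alpha(\sigma_k)=-\sigma_k$ and $\alpha(\tau_k)=\tau_k$. In
$\bM_2(\sP)$, put
$$\iota(a)=\begin{bmatrix}a&0\\0&\alpha(a)\end{bmatrix},\qquad
u=\begin{bmatrix}0&1\\1&0\end{bmatrix},\qquad
\sN=\left\{\begin{bmatrix}a&b\\ \alpha(b)&\alpha(a)\end{bmatrix}:
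a,b\in\sP\right\}.$$
Then $u\iota(a)u=\iota(\alpha(a))$, and $\sN=\iota(\sP)+\iota(\sP)u$ is a
\cstar-algebra, the crossed product of $\sP$ by $\alpha$. The change of
generators in the next proof is the Kramers--Wannier duality of the Ising
chain.

\begin{lma}\label{lma:dual}
The algebra $\sN$ is isomorphic to $\bM_{2^\infty}$, and $\iota(\sP)$
contains a canonical masa of $\sN$.
\end{lma}

\begin{proof}
Put $\sigma_0=1$ and, for $k\ge0$, define the selfadjoint unitaries
$$s_k=\iota(\sigma_k\sigma_{k+1}),\qquad w_k=u\,\iota(\tau_1\cdots\tau_k),$$
where $w_0=u$. The $s_k$ commute with each other, and so do the $w_k$.
Also $w_k$ commutes with $\iota(\sigma_j)$ for $j\le k$ and anticommutes
with it for $j>k$. Hence $w_k$ anticommutes with $s_k$ and commutes with
every other $s_j$. So $(s_k,w_k)_{k\ge0}$ is a Pauli system. It generates
$\sN$, because $u=w_0$, $\iota(\sigma_k)=s_0\cdots s_{k-1}$ and
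$\iota(\tau_k)=w_{k-1}w_k$. The canonical masa generated by the $s_k$
lies in $\iota(\sP)$.
\end{proof}

\begin{thm}\label{thm:counter}
There are unital limit algebras $\sA$ and $\sB$ which are isomorphic as
Banach algebras, and whose \cstar-envelopes are the non-isomorphic UHF
algebras $\bM_{2^\infty}$ and $\bM_3\otimes\bM_{2^\infty}$. The algebras
$\sA$ and $\sB$ are not isometrically isomorphic.
\end{thm}

\begin{proof}
Define the closed algebras
$$\sA=\begin{bmatrix}\iota(\sP)&\sN\\0&\sN\end{bmatrix}\subseteq\bM_2(\sN),
\qquad
\sB=\begin{bmatrix}\sP&\bM_{1,2}(\sP)\\0&\sN\end{bmatrix}\subseteq\bM_3(\sP).$$
Let $\sD$ be the masa from Lemma~\ref{lma:dual}. Then $\sA$ contains the
canonical masa $\sD\oplus\sD$ of $\bM_2(\sN)$. Next, let $\sD'$ be the
canonical masa of $\sP$ generated by the $\tau_k$. Since
$\bbC\oplus C^*(u)$ is a masa in $\bM_3$, the algebra
$(\bbC\oplus C^*(u))\otimes\sD'$ is a canonical masa in $\bM_3(\sP)$. It
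lies in $\sB$, because $\alpha$ fixes $\sD'$ pointwise. Thus $\sA$ and
$\sB$ are limit algebras.

Regard $\sA$ as a subalgebra of $\bM_4(\sP)$, and let $\fe$ delete the
second row and column:
$$\fe\colon
\begin{bmatrix}
p&0&a&b\\
0&\alpha(p)&\alpha(b)&\alpha(a)\\
0&0&c&d\\
0&0&\alpha(d)&\alpha(c)
\end{bmatrix}
\longmapsto
\begin{bmatrix}
p&a&b\\
0&c&d\\
0&\alpha(d)&\alpha(c)
\end{bmatrix}.$$
Here $p,a,b,c,d$ are arbitrary elements of $\sP$, so $\fe$ is a
contractive linear bijection of $\sA$ onto $\sB$. It is multiplicative
because the second column vanishes off the diagonal. The deleted row has
the same norm as the first row, so $\|\fe^{-1}\|\le2$.

The upper right corner of $\sA$ generates $\bM_2(\sN)\cong\bM_{2^\infty}$
as a \cstar-algebra, and that of $\sB$ generates
$\bM_3(\sP)\cong\bM_3\otimes\bM_{2^\infty}$. These algebras are simple,
so they are the \cstar-envelopes. Each has a unique tracial state. The
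second contains a projection of trace $1/3$, while every projection in
the first has dyadic rational trace. So they are not isomorphic, and the
last assertion follows from Theorem~\ref{thm:pitts}.
\end{proof}

We finish with triangular algebras. By Theorem~\ref{thm:spectrum}, the
multiplication determines the twist over the spectrum. It need not
determine the twist over the groupoid that the spectrum generates.

\begin{example}
Let $X$ be the product of two copies of the $2$-adic integers, on which
$\bbZ^2$ acts freely by translation. For $0\le\theta<1$, let $\sC_\theta$
be the twisted crossed product generated by $C(X)$ and unitaries $U,V$
which implement the two generating translations and satisfy
$VU=e^{2\pi i\theta}UV$. Then $(\bM_2(\sC_\theta),C(X)\oplus C(X))$ is a
\cstar-diagonal, and it is generated by the regular triangular subalgebra
$$\sA_\theta=\begin{bmatrix}C(X)&C(X)+C(X)U+C(X)V\\0&C(X)\end{bmatrix}.$$
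No product in $\sA_\theta$ involves $UV$ or $VU$, so the algebras
$\sA_\theta$ are all isomorphic.

The algebra $\sC_0$ is the tensor square of the $2^\infty$ Bunce--Deddens
algebra, and so it is a unital inductive limit of the algebras
$\bM_{4^n}(C(\bbT^2))$. Every tracial state of $\bM_2(\sC_0)$ therefore
takes dyadic rational values on projections. For irrational $\theta$,
Haar measure on $X$ gives a tracial state of $\sC_\theta$, and $C^*(U,V)$
contains a projection of trace $\theta$ \cite{Rie}. Hence
$\bM_2(\sC_\theta)$ and $\bM_2(\sC_0)$ are not isomorphic. By
Theorem~\ref{thm:pitts}, $\sA_\theta$ and $\sA_0$ are not isometrically
isomorphic.
\end{example}

\end{document}
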